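\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Im}{\operatorname{Im}}

\title{An elementary proof of the asymptotics of type I Hermite--Pad\'e polynomials for a function with two branch points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(z)=((z-1)/(z+1))^\alpha$, where $\alpha$ is real and $0<|\alpha|<1/2$. The type I Hermite--Pad\'e polynomials of the system $(1,f,f^2)$ have degree at most $n$ and satisfy
$$
Q_{n,0}+Q_{n,1}f+Q_{n,2}f^2=\mathcal O(z^{-2n-2}),\quad z\to\infty .
$$
Mart\'{\i}nez-Finkelshtein, Rakhmanov and Suetin found their zero and ratio asymptotics, as well as the limit zero distribution of the jump of the remainder, using a third order differential equation and a three-sheeted Riemann surface. We prove these results in full without either tool. For $\alpha=1/3$ the problem is solved by the binomial theorem, and a change of $\alpha$ only moves the nodes of a divided difference by a bounded amount.
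\end{abstract}

\section{Introduction and main results}\label{s1}

\subsection{Type I Hermite--Pad\'e polynomials}

Let $E=[-1,1]$ and $F=\overline\R\setminus(-1,1)$. For real $\alpha$ with $0<|\alpha|<1/2$ consider the holomorphic functions
$$
f(z)=\left(\frac{z-1}{z+1}\right)^{\alpha},\quad z\in\overline\C\setminus E,
\qquad
f_0(z)=\left(\frac{1-z}{1+z}\right)^{\alpha},\quad z\in\C\setminus F,
$$
with $f(\infty)=f_0(0)=1$. Write $\P_n$ for the polynomials of degree at most $n$. The \emph{type I Hermite--Pad\'e (HP) polynomials} of $(1,f,f^2)$ are $Q_{n,0},Q_{n,1},Q_{n,2}\in\P_n$, not all zero, whose \emph{remainder} satisfies
\begin{equation}\label{HP}
R_n(z):=\bigl(Q_{n,0}+Q_{n,1}f+Q_{n,2}f^2\bigr)(z)=\mathcal O\left(\frac1{z^{2n+2}}\right),\quad z\to\infty .
\end{equation}
Up to a nonvanishing factor, the jump of $R_n$ across $(-1,1)$ is the restriction of
$$
\rho_n(z)=Q_{n,1}(z)+2\cos(\pi\alpha)\,Q_{n,2}(z)f_0(z),\quad z\in\C\setminus F .
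$$
Let $\mu_{n,k}$ be the measure with mass $1/n$ at each zero of $Q_{n,k}$. If $\deg Q_{n,k}<n$, the missing zeros are placed at $\infty$. Convergence of measures means weak-* convergence on $\overline\C$.

Asymptotics of HP polynomials are known only for special systems of functions. For the system above they are given by the next two theorems, which are the main asymptotic results of Mart\'{\i}nez-Finkelshtein, Rakhmanov and Suetin \cite{MRS}. Our purpose is to give them a simpler proof.

\begin{theorem}[{cf.\ \cite[Theorem 1.6]{MRS}}]\label{t:zeros}
Let $\alpha\in\R$, $0<|\alpha|<1/2$.
\begin{enumerate}
\item[\rm(i)] All finite zeros of $Q_{n,0}$, $Q_{n,1}$, $Q_{n,2}$ are simple and lie in $\R\setminus[-1,1]$. The function $\rho_n$ has exactly $2n+1$ zeros in $\C\setminus F$; they are simple and lie in $(-1,1)$.
\item[\rm(ii)] As $n\to\infty$,
$$
\mu_{n,k}\to\nu\quad(k=0,1,2),\qquad \frac1{2n}\sum_{\rho_n(x)=0}\delta_x\to\lambda,
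$$
where $\nu$ and $\lambda$ are the probability measures on $F$ and $E$ with densities
\begin{align}
\nu'(x)&=\frac{\sqrt3}{2\pi}\,\frac1{\sqrt[3]{x^2-1}}\left(\frac1{\sqrt[3]{|x|-1}}-\frac1{\sqrt[3]{|x|+1}}\right),\quad |x|>1,\label{nu}\\
\lambda'(x)&=\frac{\sqrt3}{4\pi}\,\frac1{\sqrt[3]{1-x^2}}\left(\frac1{\sqrt[3]{1-x}}+\frac1{\sqrt[3]{1+x}}\right),\quad |x|<1.\label{lambda}
\end{align}
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.8]{MRS}}]\label{t:ratio}
For the same $\alpha$, locally uniformly in $\C\setminus F$,
$$
\frac{Q_{n,1}}{Q_{n,2}}\to-2\cos(\pi\alpha)f_0,\qquad \frac{Q_{n,0}}{Q_{n,2}}\to f_0^{\,2},\qquad n\to\infty .
$$
\end{theorem}

\begin{remark}
Assertion (i) is slightly stronger than in \cite{MRS}, where simplicity is not claimed and $2n+1$ is only a lower bound. The proof also shows that the zeros of $Q_{n,1}$ and $Q_{n,2}$ interlace along $F$.
\end{remark}

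The proof in \cite{MRS} locates the zeros by two sets of orthogonality relations. It then uses a third order differential equation, obtained from a Wronskian, whose Riccati form tends to a cubic equation. The cubic is solved by Cardano's formula, and its branches are matched with Cauchy transforms. Theorem~\ref{t:ratio} requires in addition Nuttall's partition of the associated Riemann surface into sheets.

We replace this chain by a direct comparison with the case $\alpha=1/3$, made only at real points, where all terms are positive (Section~\ref{s2}). The argument principle and one Cauchy integral then locate the zeros. The same integral transfers the estimate of $R_n$ to the zeros of $\rho_n$, so that $\rho_n$ itself never has to be estimated. Theorem~\ref{t:ratio} follows by Montel's theorem (Section~\ref{s3}). Besides textbook analysis we use only the Hermite--Genocchi formula, stated in \eqref{HG}.

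Several ingredients are old. After a M\"obius substitution, \eqref{HP} becomes the problem for binomial functions that Mahler \cite{Mahler} solved explicitly; see \cite[Theorems 4 and 5]{BMO} for a modern account and \cite{Chud} for growth estimates in the Diophantine setting. Formula \eqref{cj} is a form of Mahler's solution. The case $\alpha=1/3$ is Nuttall's example \cite[\S4.3.4]{Nuttall}, which is used in \cite{MRS} to order the sheets of the limiting curve; here the comparison is made for each finite $n$. Lemma~\ref{l:count} is a variant of the Hermite--Biehler argument. Multiplication by the polynomial of sign changes is a standard device for Nikishin systems; see \cite{NS} and \cite[\S4.1]{MRS}. The view of $Q_{n,1}/Q_{n,2}$ as an interpolant with free nodes is discussed in \cite{IKS}.

Among related methods, finite free convolution \cite{MMP} and exponential profiles of coefficients \cite{JKM} give limit zero distributions of explicitly known polynomials. Our computation of $\nu$ is in the spirit of the latter, but these methods do not apply directly to $\rho_n$, which is not a polynomial. For potential-theoretic approaches to Nikishin pairs see the survey \cite{Suetin}, and for ratio convergence in Nikishin systems of Markov functions see \cite{LM}. None of these results is used below.

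The differential equations of \cite[Theorems 1.1 and 1.4]{MRS} are thus not needed for the asymptotics. Since they are of independent interest, we derive them separately in Section~\ref{s4}.

\begin{theorem}\label{t:ode}
{\rm(i)} Let $h_0\equiv1$ and $h_k(z)=\prod_{l=1}^p(z-a_l)^{\alpha_{k,l}}$, $1\le k\le s$, where $\alpha_{k,l}\in\C$, $\sum_l\alpha_{k,l}=0$ and $h_k(\infty)=1$. Let $Q_0,\dots,Q_s\in\P_n$, not all zero, satisfy
$$
R:=Q_0h_0+\dots+Q_sh_s=\mathcal O(z^{-sn-s}),\quad z\to\infty .
$$
Suppose that $R\not\equiv0$, as is the case for rationally independent $h_k$. Then all the $Q_kh_k$ solve one nontrivial homogeneous linear differential equation of order at most $s+1$, with polynomial coefficients of degree at most $p(s+1)(s+2)/2$.

{\rm(ii)} In the case \eqref{HP}, for any $\alpha\in\C$ with $2\alpha\notin\mathbb Z$, the functions $Q_{n,k}f^k$ solve
\begin{align}
(z^2-1)^2w'''&+6(z^2-1)(z-\alpha)w''\notag\\
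&-\bigl[3(n-1)(n+2)z^2+12\alpha z-(3n(n+1)+8\alpha^2-2)\bigr]w'\notag\\
&+2n(n+1)\bigl[(n-1)z+3\alpha\bigr]w=0.\label{ode}
\end{align}
\end{theorem}

\begin{remark}
The proof of (i) is the classical Wronskian argument of \cite{MRS}, shortened by a cruder estimate at infinity; it contains no new idea. The arXiv version of \cite{MRS} prints the order as $s$, which is too small for $s+1$ independent solutions. Two constants in its explicit equation also differ from \eqref{ode}. For $n=1$ that equation has no polynomial solution of degree one, whereas $Q_{1,0}=3\alpha z-1-2\alpha^2$ solves \eqref{ode}. These corrections do not affect the limiting cubic used there.
\end{remark}

\section{Hermite--Pad\'e polynomials for binomial functions}\label{s2}

The reflection $z\mapsto-z$ changes $\alpha$ to $-\alpha$ in both $f$ and $f_0$, and it preserves $\nu$ and $\lambda$. In Sections~\ref{s2} and~\ref{s3} we therefore assume that $0<\alpha<1/2$. We put
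$$
N=3n+2,\qquad D=\C\setminus(-\infty,0],\qquad t=\frac{z-1}{z+1},\qquad u=-t .
$$
Then $t$ maps $\overline\C\setminus E$ onto $D$ and $f=t^\alpha$, while $u$ maps $\C\setminus F$ onto $D$ and $f_0=u^\alpha$. Powers and logarithms are principal, and the dependence on $n$ is mostly suppressed.

\subsection{The explicit formula}

The functions $p_k(u)=(-1)^k(1+u)^nQ_{n,k}(z)$ are polynomials in $u$ of degree at most $n$. In terms of them,
\begin{align}
S(t)&:=(1-t)^nR_n(z)=\sum_{k=0}^2(-1)^kt^{k\alpha}p_k(-t)=\sum_{j=0}^Nc_jt^{\xi_j},\label{S}\\
T(u)&:=-(1+u)^n\rho_n(z)=p_1(u)-2\cos(\pi\alpha)\,u^\alpha p_2(u),\label{T}
\end{align}
where the exponents $\xi_0<\xi_1<\dots<\xi_N$ are
$$
\xi_{3m+k}=m+k\alpha,\qquad 0\le m\le n,\quad k=0,1,2 .
$$

Since $1-t=2/(z+1)$, condition \eqref{HP} says that $S$ vanishes at $t=1$ to order at least $N$. Applying powers of $t\,d/dt$, we rewrite it as $\sum_jc_j\xi_j^l=0$ for $0\le l<N$. This Vandermonde system has rank $N$, and the weights of the $N$th divided difference at the nodes $\xi_j$ solve it. Hence the HP polynomials are unique up to a common factor, and we may take
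\begin{equation}\label{cj}
c_j=\frac{N!}{3^N}\prod_{l\ne j}\frac1{\xi_l-\xi_j}.
\end{equation}
The sign of $c_j$ is $(-1)^j$. Also $\xi_{N-j}=\xi_N-\xi_j$, so $|c_{N-j}|=|c_j|$. Therefore
\begin{equation}\label{pk}
p_k(u)=\sum_{m=0}^n|c_{3m+k}|\,u^m,\qquad p_{2-k}(u)=u^np_k(1/u).
\end{equation}
In particular, each $p_k$ has degree exactly $n$ and positive coefficients.

\subsection{Comparison with the case $\alpha=1/3$}

For $\alpha=1/3$ we have
$$
\xi_j=\frac j3,\qquad c_j=(-1)^j\binom Nj,\qquad S(t)=(1-t^{1/3})^N .
$$
For any $\alpha\in(0,1/2)$ we still have $|\xi_j-j/3|<1$. This gives the two estimates on which the asymptotics rest.

\begin{lemma}\label{l:compare}
For $t>0$ the quotient $S(t)/(1-t^{1/3})^N$, extended by continuity to $t=1$, is positive, and
\begin{equation}\label{Sest}
\left|\log\frac{S(t)}{(1-t^{1/3})^N}\right|\le|\log t| .
\end{equation}
For $u>0$ and $k=0,1,2$,
\begin{equation}\label{pest}
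\lim_{n\to\infty}\frac1n\log p_k(u)=3\log(1+u^{1/3}).
\end{equation}
\end{lemma}

\begin{proof}
The Hermite--Genocchi formula (see \cite{deBoor}) states that for distinct real nodes and $\psi\in C^N(\R)$,
\begin{equation}\label{HG}
N!\sum_{j=0}^N\frac{\psi(\xi_j)}{\prod_{l\ne j}(\xi_j-\xi_l)}=\int\psi^{(N)}(\tau_0\xi_0+\dots+\tau_N\xi_N)\,d\tau,
\end{equation}
where $d\tau$ is the uniform probability measure on the simplex $\tau_j\ge0$, $\sum\tau_j=1$. With $\psi(\xi)=t^\xi$ it gives
$$
S(t)=\left(-\frac{\log t}3\right)^N\int t^{\tau_0\xi_0+\dots+\tau_N\xi_N}\,d\tau .
$$
Replacing each $\xi_j$ by $j/3$ turns this expression into $(1-t^{1/3})^N$, and changes the exponent under the integral by less than $1$. This proves \eqref{Sest}.

Next, by \eqref{cj},
$$
\frac1{|c_j|}\binom Nj=\prod_{l\ne j}\frac{3(\xi_l-\xi_j)}{l-j}.
$$
Each factor is at least $3\min(\alpha,1-2\alpha)>0$ and differs from $1$ by at most $6/|l-j|$, so its logarithm is $\mathcal O(1/|l-j|)$. Summing over $l$ gives $\log|c_j|=\log\binom Nj+\mathcal O(\log N)$, uniformly in $j$. Since all terms in \eqref{pk} are positive, it suffices to prove \eqref{pest} for $\alpha=1/3$. In that case
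$$
u^{k/3}p_k(u)=\frac13\sum_{\zeta^3=1}\zeta^{-k}(1+\zeta u^{1/3})^N\sim\frac13(1+u^{1/3})^N,
$$
and \eqref{pest} follows.
\end{proof}

\section{Asymptotics of Hermite--Pad\'e polynomials}\label{s3}

\subsection{Proof of Theorem~\ref{t:zeros}(i)}

We first bound the number of zeros of $T$ from above.

\begin{lemma}\label{l:count}
The function $T$ has at most $2n+1$ zeros in $D$, counted with multiplicity. If it has exactly $2n+1$, then the zeros of $p_1$ and $p_2$ are negative and simple, and they strictly interlace.
\end{lemma}

\begin{proof}
Divide $T$ by all common factors $u+r$, $r>0$, of $p_1$ and $p_2$. This does not change the number $Z$ of zeros in $D$. The result is $a(u)+u^\alpha b(u)$, where $a$ and $b$ are real polynomials of the same degree $d\le n$, without common negative zeros, and $a(0)>0$. Its values on the upper side of the cut,
$$
a(-r)+e^{i\pi\alpha}r^\alpha b(-r),\qquad r\ge0,
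$$
do not vanish, because $e^{i\pi\alpha}$ is not real. Let $\varphi(r)$ be their continuous argument, with $\varphi(0)=0$.

Apply the argument principle in a large disc slit along the negative axis, and let the radius tend to infinity. The circle contributes $2\pi(d+\alpha)$ and each side of the slit contributes $-\varphi(\infty)$. So $2\pi Z=2\pi(d+\alpha)-2\varphi(\infty)$, and with $K=Z-d-1$ we get
$$
\varphi(\infty)=\pi(d+\alpha-Z)<-K\pi .
$$
If $K\ge1$, then $\varphi$ takes successively the values
$$
\pi\alpha-\pi,\quad-\pi,\quad\pi\alpha-2\pi,\quad-2\pi,\quad\dots,\quad\pi\alpha-K\pi,\quad-K\pi .
$$
At the corresponding points $r>0$ we have alternately $a(-r)=0$ and $b(-r)=0$. Hence $K\le d$ in all cases, that is, $Z\le2d+1\le2n+1$. If $Z=2n+1$, then $K=d=n$, and we have found all the zeros of $p_1$ and $p_2$.
\end{proof}

Let $r_1,\dots,r_M$ be the points of $(0,\infty)$ at which $T$ changes sign, so that $M\le2n+1$. Put
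$$
\omega(t)=\prod_{j=1}^M(t+r_j),\qquad H(t)=\frac{\omega(t)S(t)}{(1-t)^N}.
$$
Since $T(0)>0$, we have $\omega(-u)T(u)\ge0$ for $u>0$. The function $H$ is holomorphic in $D$, real on $(0,\infty)$, and continuous up to each side of the cut, including the origin. At infinity
$$
H(t)\sim|c_N|\,t^\gamma,\qquad\gamma=M-2n-2+2\alpha<0 .
$$
By \eqref{S} and \eqref{T}, $\Im S(-u+i0)=-\sin(\pi\alpha)\,u^\alpha T(u)$ for $u>0$. Cauchy's formula in $D$ therefore reads
$$
H(t)=\frac{\sin(\pi\alpha)}\pi\int_0^\infty\frac{u^\alpha\,\omega(-u)T(u)}{(1+u)^N}\,\frac{du}{t+u}.
$$
For $t>0$ the integrand is nonnegative and not identically zero, and $(1+u)/(t+u)$ lies between $1$ and $1/t$. Consequently $H(t)>0$ and
\begin{equation}\label{Hest}
\left|\log\frac{H(t)}{H(1)}\right|\le|\log t|,\qquad t>0 .
\end{equation}
Letting $t\to\infty$ gives $\gamma\ge-1$, that is, $M\ge2n+1-2\alpha>2n$. Thus $M=2n+1$.

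By Lemma~\ref{l:count}, the points $r_j$ are the only zeros of $T$ in $D$, and they are simple. Moreover, $p_1$ and $p_2$ each have $n$ simple negative zeros, and by \eqref{pk} so does $p_0$. Positive values of $u$ correspond to $z\in(-1,1)$, and negative values to $z\in\overline\R\setminus[-1,1]$, with $u=-1$ corresponding to $z=\infty$. This proves (i).

\subsection{Proof of Theorem~\ref{t:zeros}(ii)}

Write
$$
H(t)=\frac{\omega(t)}{(1+t^{1/3}+t^{2/3})^N}\cdot\frac{S(t)}{(1-t^{1/3})^N}.
$$
By \eqref{Sest} and \eqref{Hest},
$$
\left|\log\frac{\omega(t)}{\omega(1)}-N\log\frac{1+t^{1/3}+t^{2/3}}3\right|\le2|\log t|,\qquad t>0 .
$$
Let $q$ be one of $p_0,p_1,p_2,\omega$, and let $\sigma_n$ be the probability measure with equal masses at the points $r>0$ where $q(-r)=0$. The last inequality and \eqref{pest} show that for $t>0$
\begin{equation}\label{L}
\int\log\frac{t+r}{1+r}\,d\sigma_n(r)=\frac1{\deg q}\log\frac{q(t)}{q(1)}\longrightarrow L(t),
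\end{equation}
where
$$
L(t)=3\log\frac{1+t^{1/3}}2\quad(q=p_k),\qquad
L(t)=\frac32\log\frac{1+t^{1/3}+t^{2/3}}3\quad(q=\omega).
$$

It remains to read off the measures. Let $\sigma$ be a limit point of $(\sigma_n)$ on the compact interval $[0,\infty]$. The kernel in \eqref{L}, set equal to $0$ at $r=\infty$, is continuous on $D\times[0,\infty]$ and holomorphic in $t$. Its integral against $\sigma$ therefore equals $L(t)$ for $t>0$, and hence for all $t\in D$. Take imaginary parts and let $t\to-y+i0$, where $y>0$ is not an atom of $\sigma$. By bounded convergence, $\pi\sigma([0,y])=\Im L(-y+i0)$. With $v=y^{1/3}$ this gives
$$
\sigma([0,y])=
\begin{cases}
\dfrac3\pi\arg(1+e^{i\pi/3}v),&q=p_k,\\[3mm]
\dfrac3{2\pi}\arg(1+e^{2i\pi/3}v),&q=\omega,
\end{cases}
$$
where we used $1+e^{i\pi/3}v+e^{2i\pi/3}v^2=(1+v)(1+e^{2i\pi/3}v)$. Both functions increase continuously from $0$ to $1$. Thus $\sigma$ is uniquely determined, the whole sequence converges, and
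\begin{equation}\label{sigma}
d\sigma=\frac{3\sqrt3}{2\pi}\,\frac{dv}{1+v+v^2}\quad(q=p_k),\qquad
d\sigma=\frac{3\sqrt3}{4\pi}\,\frac{dv}{1-v+v^2}\quad(q=\omega).
\end{equation}

Finally we return to the variable $z$. A zero $x$ of $Q_{n,k}$ or of $\rho_n$ corresponds to the atom $r=|(x-1)/(x+1)|$ of $\sigma_n$, and this map is a homeomorphism of each of $F$ and $E$ onto $[0,\infty]$. Put $X=|x-1|^{1/3}$ and $Y=|x+1|^{1/3}$. Then $v=X/Y$, $|dv/dx|=2/(3X^2Y^4)$ and $|X^3\mp Y^3|=2$, with the upper sign on $F$ and the lower sign on $E$. Hence
$$
\frac{|dv/dx|}{1\pm v+v^2}=\frac2{3X^2Y^2(X^2\pm XY+Y^2)}=\frac1{3XY}\left|\frac1X\mp\frac1Y\right| ,
$$
which turns \eqref{sigma} into \eqref{nu} and \eqref{lambda}. Replacing the normalization $1/(2n+1)$ by $1/(2n)$ does not affect the limit, and (ii) follows.

\subsection{Proof of Theorem~\ref{t:ratio}}

Let $g_n=p_1/p_2$. The zeros of $p_1$ and $p_2$ strictly interlace, so all residues of $g_n$ have the same sign, and $g_n$ takes no real values off the real axis. On $(0,\infty)$ it is positive. Thus $g_n$ maps $D$ into $D$. By Montel's theorem the $g_n$ form a normal family, with the constant $\infty$ allowed as a limit.

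Since $\lambda'>0$ on $(-1,1)$, every $u>0$ is a limit of zeros $u_n$ of $T=T_n$. By \eqref{T}, $g_n(u_n)=2\cos(\pi\alpha)u_n^\alpha$. So every limit function equals $2\cos(\pi\alpha)u^\alpha$ on $(0,\infty)$, and therefore in $D$. It follows that $g_n(u)\to2\cos(\pi\alpha)u^\alpha$ locally uniformly in $D$. Using the symmetry in \eqref{pk}, we conclude that
$$
\frac{Q_{n,1}}{Q_{n,2}}(z)=-g_n(u)\to-2\cos(\pi\alpha)u^\alpha,\qquad
\frac{Q_{n,0}}{Q_{n,2}}(z)=\frac{g_n(u)}{g_n(1/u)}\to u^{2\alpha},
$$
locally uniformly. As $u^\alpha=f_0(z)$, this completes the proof.

\section{The differential equation for Hermite--Pad\'e polynomials}\label{s4}

\subsection{Proof of Theorem~\ref{t:ode}(i)}

Choose among the $Q_kh_k$ a basis $y_1,\dots,y_m$ of their linear span, so that $m\le s+1$. Let $h$ be the product of the corresponding $h_k$. The whole span solves the Wronskian equation
$$
W[w,y_1,\dots,y_m]=\sum_{j=0}^mW_jw^{(j)}=0,\qquad W_m\not\equiv0 .
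$$
Let $A=\prod_l(z-a_l)$. Since $Ah_k'/h_k$ is a polynomial, so is $A^j(Q_kh_k)^{(j)}/h_k$, by induction on $j$. Hence each $\Pi_j=A^{m(m+1)/2}W_j/h$ is a polynomial.

As $R$ is a nonzero element of the span, it can replace one of the $y_l$; this multiplies all the minors $W_j$ by the same nonzero constant. Then one row of each minor is $\mathcal O(z^{-sn})$ at infinity, and the other $m-1\le s$ rows are $\mathcal O(z^n)$. So $W_j=\mathcal O(1)$ and $\deg\Pi_j\le pm(m+1)/2$. The required equation is $\sum_j\Pi_jw^{(j)}=0$.

\subsection{Proof of Theorem~\ref{t:ode}(ii)}

Formulas \eqref{S} and \eqref{cj} need only that the $\xi_j$ be distinct, so they hold whenever $2\alpha\notin\mathbb Z$. Let $B(\xi)=\xi(\xi-\alpha)(\xi-2\alpha)$ and
$$
\Phi(\xi)=\prod_{j=0}^N(\xi-\xi_j)=\prod_{m=0}^nB(\xi-m).
$$
Then $c_j$ is proportional to $1/\Phi'(\xi_j)$, and $\Phi(\xi+1)B(\xi-n)=\Phi(\xi)B(\xi+1)$. Differentiating this identity at $\xi_j$ gives
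$$
B(\xi_{j+3})\,c_{j+3}=B(\xi_j-n)\,c_j,\qquad 0\le j\le N-3 .
$$
Also $B(\xi_j)=0$ for $j\le2$, and $B(\xi_j-n)=0$ for $j\ge N-2$. Therefore each $y=t^{k\alpha}p_k(-t)$ satisfies the hypergeometric equation
$$
B(\vartheta)y=t\,B(\vartheta-n)y,\qquad\vartheta=t\frac d{dt}=\frac{z^2-1}2\,\frac d{dz}.
$$
Substitute $y=(1-t)^nw$ and put $V=(z^2-1)\,d/dz-nz-2\alpha$. Then $\vartheta$ acts on $w$ as $(V+n)/2+\alpha$, and the equation becomes
$$
\bigl[V^3+3nzV^2+(3n^2-4\alpha^2)V+n(n^2-4\alpha^2)z\bigr]w=0 .
$$
Expanding and dividing by $z^2-1$ gives \eqref{ode}.

\end{document}
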